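\documentclass[12pt, a4paper, leqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Rn}{\mathbb{R}^n}
\newcommand{\Mat}{\mathbb{R}^{N\times n}}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\wsto}{\overset{*}{\rightharpoonup}}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\DeclareMathOperator{\dist}{dist}
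\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\divop}{div}

\begin{document}

\title[Failure of lower semicontinuity under convex growth]{Failure of Morrey's lower semicontinuity theorem in anisotropic Orlicz--Sobolev spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Quasiconvex integrands which are comparable to a convex function $\Phi$ are known to define weakly lower semicontinuous integrals if $\Phi$ grows at least like a power larger than the dimension. We show that this assumption cannot be replaced by reflexivity of the energy space. In every dimension $n\ge 14$ we construct an autonomous polyconvex integrand, comparable to a sum of two powers of seminorms, whose integral is not weakly lower semicontinuous, even along smooth maps with compact support. In high dimensions both powers can be arbitrarily close to $2$. As a corollary, the div--curl lemma fails for matrix fields in dual anisotropic Orlicz spaces.
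\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\Rn$ be a non-empty, bounded open set. We are concerned with the sequential weak lower semicontinuity of the integral
\[
\int_\Omega F(Du)\,dz, \qquad u:\Omega\to\R^N.
\]
By the theorem of Morrey \cite{Mor52}, in the form due to Acerbi and Fusco \cite{AceF84}, this property holds in $W^{1,p}$ when $F$ is quasiconvex and $0\le F(\xi)\le C(1+|\xi|^p)$. For energies which grow at different rates in different directions, the natural substitute for $p$-growth is \emph{convex growth}:
\begin{equation}\label{eq:growth}
|\xi|^p\le \Phi(\xi)\le F(\xi)\le C\big(1+\Phi(\xi)\big)
\end{equation}
for some convex $\Phi:\Mat\to[0,\infty)$ and $p>1$. If $\Phi$ is an $N$-function, then the energy space is the anisotropic Orlicz--Sobolev space $W^{1,\Phi}$, see \cite{ChlGSW21}. Does quasiconvexity imply weak lower semicontinuity under \eqref{eq:growth}?

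For isotropic $\Phi$, positive answers were given by Focardi \cite{Foc97}, Focardi and Mascolo \cite{FocM01} and Sychev \cite{Syc05}, under various assumptions on the rate of growth. For general $\Phi$ the answer is positive when $p>n$. This is contained in the homogenization theorems of Anza Hafsa and Mandallena \cite{AnzM11} and Duerinckx and Gloria \cite{DueG16}, which extend work of M\"uller \cite{Mul87}; see also \cite{Syc10, SycS16}. The restriction $p>n$ enters when boundary values are adjusted. Multiplication by a cut-off function $\chi$ produces the term $u\otimes\nabla\chi$, whose direction is unrelated to that of $Du$, and one controls it by the compact embedding of $W^{1,p}$ into $L^\infty$. In the homogenization of convex integrands, Ruf and Sch\"affner \cite{RufS23} replaced the restriction by $p>n-1$, or by a structure condition which allows truncation. One can also disregard $\Phi$ altogether: Fonseca and Mal\'y \cite{FonM97} proved lower semicontinuity along sequences in $W^{1,q}$ which converge weakly in $W^{1,p}$, provided that $F$ is quasiconvex, $0\le F(\xi)\le C(1+|\xi|^q)$ and
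\begin{equation}\label{eq:FM}
\frac qp<1+\frac1{n-1}.
\end{equation}

In the opposite direction, the counterexamples of Ball and Murat \cite{BalM84} and Mal\'y \cite{Mal93} show that some growth condition is needed. They rest on integrands such as $|\xi|^p+|\det\xi|$ with $p<n$, which are not comparable to any convex function. To the best of our knowledge, it has remained open whether \eqref{eq:growth} suffices for every $p>1$. We show that it does not, even for polyconvex $F$ and for growth functions as simple as
\begin{equation}\label{eq:Phi}
\Phi_{p,q}(\xi):=|\xi|^p+\dist(\xi,V)^q,
\end{equation}
where $V$ is a linear subspace of $\Mat$. We write $p':=\frac p{p-1}$.

\begin{theorem}\label{thm:main}
Let $d\ge5$ be an integer, $n\ge 2d+4$, $N\ge 4n+1$ and
\begin{equation}\label{eq:range}
1<p<\frac{2d+4}{d+8}.
\end{equation}
There exists a subspace $V\subset\Mat$ such that the following hold for $\Phi:=\Phi_{p,q}$.
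\begin{enumerate}
\item[(a)] If $p'\le q<\infty$, then there exist a polyconvex $F$ satisfying \eqref{eq:growth} and maps $u_j\in C^\infty(\overline\Omega;\R^N)$ such that $u_j\wto0$ in $W^{1,\Phi}$, the functions $\Phi(Du_j)$ are equi-integrable and
\[
\limsup_{j\to\infty}\int_\Omega F(Du_j)\,dz<\int_\Omega F(0)\,dz.
\]
\item[(b)] If $q=p'$, then there exist a polyconvex $F$ satisfying \eqref{eq:growth} and maps $u_j,u\in C_c^\infty(\Omega;\R^N)$ such that $u_j\wto u$ in $W^{1,\Phi}$ and
\[
\limsup_{j\to\infty}\int_\Omega F(Du_j)\,dz<\int_\Omega F(Du)\,dz.
\]
\end{enumerate}
\end{theorem}

Thus there are counterexamples for every $n\ge14$ when $1<p<\frac{14}{13}$, and for every $p\in(1,2)$ when $n$ is large. For even $n\ge 14$, the ratio $\frac qp=\frac{p'}p$ can be any number larger than $1+\frac{24}{n-12}$. Hence the order $\frac1n$ of the gap in \eqref{eq:FM} cannot be improved by assuming convex growth. The theorem makes no claim about $p\ge2$ or $n\le13$, and we have not tried to minimize $n$ and $N$.

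The div--curl lemma of Murat and Tartar (see \cite{Mur78}) says that the product of a gradient and a divergence-free field is weakly continuous on $L^p\times L^{p'}$, in the sense of distributions. Its counterpart for $\Phi$ and the convex conjugate $\Phi^*$ is false.

\begin{corollary}[Failure of the div--curl lemma]\label{cor:divcurl}
Let $\Phi$ be as in Theorem~\ref{thm:main}(a). There exist smooth $u_j:\overline\Omega\to\R^N$ and $\sigma_j:\overline\Omega\to\Mat$ with $\divop\sigma_j=0$ such that
\[
Du_j\wto0\ \text{ in }L^\Phi,\qquad \sigma_j\wto0\ \text{ in }L^{\Phi^*}
\qquad\text{and}\qquad
\sigma_j:Du_j\wsto1\ \text{ in }L^\infty.
\]
Moreover, the functions $\Phi(Du_j)+\Phi^*(\sigma_j)$ are equi-integrable.
\end{corollary}

A null Lagrangian is the divergence of a flux, and weak continuity can fail if this flux is carried by thin tubes. This idea goes back to Mal\'y \cite{Mal93}; see also \cite{BriC16} for the div--curl lemma with non-dual exponents. Convex growth adds the difficulty that the tubes must be formed and joined by maps which solve the linear system $Du\in V$ up to a bounded error. We achieve this by means of the Talbot effect \cite{BerK96}, the refocusing of periodic Schr\"odinger waves at rational times. With two time variables, the rational times form connected grids at every scale, and we pass the flux from each grid to the next, coarser one.

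In Section~\ref{sect:algebra} we define $V$ and a null Lagrangian which vanishes on it. Section~\ref{sect:waves} contains the estimates for periodic waves. The theorem and its corollary are proved in Section~\ref{sect:main}.

\section{The growth function and a null Lagrangian}\label{sect:algebra}

Background on anisotropic Orlicz spaces and on notions of convexity can be found in \cite{ChlGSW21} and \cite{Dac08}. Recall that $F:\Mat\to\R$ is \emph{polyconvex} if it is a convex function of the minors of its argument. Such a function is \emph{quasiconvex}, that is,
\begin{equation}\label{eq:qc}
F(\xi)\le\fint_\Omega F(\xi+Dv)\,dz
\qquad\text{for all }\xi\in\Mat\text{ and }v\in C_c^\infty(\Omega;\R^N).
\end{equation}
The Euclidean inner product of matrices is denoted by a colon, and the divergence of a matrix field is taken row by row.

From now on $d$, $n$, $N$ and $p$ are as in Theorem~\ref{thm:main} and $p'\le q<\infty$. Note that $p<2<q$. The function $\Phi=\Phi_{p,q}$ is convex and even, and $2^p\Phi(\xi)\le\Phi(2\xi)\le2^q\Phi(\xi)$. Up to equivalent norms,
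\[
L^\Phi=L^p(\Omega;V)\oplus L^q(\Omega;V^\perp)
\qquad\text{and}\qquad
L^{\Phi^*}=L^{p'}(\Omega;V)\oplus L^{q'}(\Omega;V^\perp).
\]
The space $W^{1,\Phi}$ consists of those $u\in W^{1,p}(\Omega;\R^N)$ for which $Du\in L^\Phi$. All three spaces are reflexive, so in each of them a bounded sequence converges weakly if it converges in the sense of distributions.

We write points of $\Rn$ as
\[
z=(s,t_1,t_2,t_3,x,y,z'),\qquad x,y\in\R^d,\quad z'\in\R^{n-2d-4},
\]
so that $s=z_1$ and $t_3=z_4$. Consider the operators
\[
P_1:=\partial_s\partial_{t_1}-\Delta_x,\qquad
P_2:=\partial_s\partial_{t_2}-\Delta_y,\qquad
P_3:=\partial_s\partial_{t_3},
\]
and let $S_i$ be the symmetric $n\times n$ matrix with $P_ih=S_i:D^2h$. We divide the first $4n$ rows of $\xi\in\Mat$ into four $n\times n$ blocks $X_0,X_1,X_2,X_3$. Superscripts denote entries of matrices.

\begin{definition}
Let $V$ be the set of $\xi\in\Mat$ whose blocks $X_0,\dots,X_3$ are symmetric and satisfy
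\[
S_1:X_0=S_2:X_0=S_3:X_0=0
\qquad\text{and}\qquad
\sum_{i=1}^3S_i:X_i=0.
\]
We set $\delta(\xi):=\dist(\xi,V)$ and
\[
L(\xi):=\sum_{i=1}^3\sum_{k,l=1}^nS_i^{kl}\Big[\big(X_i^{kl}X_0^{11}-X_i^{k1}X_0^{1l}\big)+\big(X_i^{1k}X_0^{l1}-X_i^{11}X_0^{lk}\big)\Big].
\]
Finally, $A$ is the symmetric linear map of $\Mat$ with $L(\xi)=A\xi:\xi$.
\end{definition}

These objects do not depend on $p$ or $q$. Each expression in round brackets is zero or, up to sign, a $2\times2$ minor of $\xi$. Hence $L$ is a null Lagrangian: $\int L(Dv)\,dz=0$ for $v\in C_c^\infty(\Rn;\R^N)$, and every smooth $u$ satisfies the Euler--Lagrange equation
\begin{equation}\label{eq:EL}
\divop(A\,Du)=0.
\end{equation}
If the four blocks are symmetric, then the two middle terms in the definition of $L$ cancel, and
\begin{equation}\label{eq:Lsym}
L(\xi)=X_0^{11}\sum_{i=1}^3S_i:X_i-\sum_{i=1}^3X_i^{11}\,(S_i:X_0).
\end{equation}
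Since all norms on $\Mat/V$ are equivalent, in the same case
\begin{equation}\label{eq:deltasym}
\delta(\xi)\le C\Big|\sum_{i=1}^3S_i:X_i\Big|+C\sum_{i=1}^3|S_i:X_0|.
\end{equation}

The next lemma will give the growth condition \eqref{eq:growth}.

\begin{lemma}\label{lem:growth}
Let $\Phi=\Phi_{p,q}$. Then $|L(\xi)|+\Phi^*(A\xi)\le C(1+\Phi(\xi))$ for all $\xi\in\Mat$.
\end{lemma}
\begin{proof}
By \eqref{eq:Lsym}, $L$ vanishes on $V$. Polarization gives $A\xi:\xi'=0$ for $\xi,\xi'\in V$. Splitting arbitrary $\xi$ and $\xi'$ along $V\oplus V^\perp$, we obtain
\begin{equation}\label{eq:bilinear}
|A\xi:\xi'|\le C\big(|\xi|\,\delta(\xi')+\delta(\xi)\,|\xi'|\big).
\end{equation}
By Young's inequality and $\Phi_{p,p'}\le 1+\Phi$, it follows that
\[
|A\xi:\xi'|\le\Phi_{p,p'}(\xi')+C\Phi_{p,p'}(\xi)\le \Phi(\xi')+C(1+\Phi(\xi)).
\]
The choice $\xi'=\xi$ gives the bound for $L$. Subtracting $\Phi(\xi')$ and taking the supremum over $\xi'$ gives the bound for $\Phi^*(A\xi)$.
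\end{proof}

\section{Concentration of periodic waves}\label{sect:waves}

Let $j\ge1$ be an integer and $H:=2^j$. Most objects below depend on $j$, although we do not show this in the notation. The constants implicit in $\lesssim$ are independent of $j$, of the index $k$ introduced later, and of the point at which functions are evaluated. We abbreviate $e(r):=e^{2\pi ir}$ and
\begin{equation}\label{eq:alpha}
\alpha:=d\Big(\frac1p-\frac12\Big)-\frac2{p'}.
\end{equation}
The upper bound in \eqref{eq:range} is equivalent to $\alpha>2$.

For a smooth function $f$ we define $[f]:=\sum_{i=0}^4|D^if|$ pointwise. By the Leibniz rule, $[f\tilde f]\lesssim[f]\,[\tilde f]$. If $f$ is periodic in all of its variables, then $\langle f\rangle$ is its mean value and
\[
\|f\|_{4,r}:=\big\langle[f]^r\big\rangle^{1/r}.
\]

Fix a real-valued $\gamma\in C_c^\infty(-1,1)$ with $\int\gamma^2=1$ and define
\[
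\theta(t,x):=H^{-1/2}\sum_{\nu\in\Z}\gamma\Big(\frac\nu H\Big)\,e\Big(\frac{\nu^2t}{H^2}+\frac{\nu x}H\Big),
\qquad t,x\in\R.
\]
For $x\in\R^d$ let $\Theta(t,x):=\prod_{i=1}^d\theta(t,x_i)$. This function has period $H^2$ in $t$ and period $H$ in each $x_i$. We measure its concentration at time $t$ by
\[
w_r(t):=\bigg(\fint_{[0,H]^d}[\Theta](t,x)^r\,dx\bigg)^{1/r},\qquad 1\le r\le\infty,
\]
with the supremum over $x$ when $r=\infty$. The following is a form of the classical major arc estimate for quadratic Weyl sums, compare \cite[Section~3]{Bou93}. We include the proof.

\begin{lemma}\label{lem:talbot}
Let $t=H^2\frac ab+T$, where $a\in\Z$ and $b\ge1$ are coprime integers and $T\in\R$. If $\rho:=\frac bH(1+|T|)\le10$, then
\[
w_r(t)\lesssim\rho^{\,d(\frac1r-\frac12)}\qquad\text{for }1\le r\le\infty,
\]
with a constant depending only on $d$ and $\gamma$.
\end{lemma}
\begin{proof}
We have $[\Theta](t,x)\lesssim\prod_i[\theta](t,x_i)$. Moreover, differentiating $\theta$ amounts to multiplying $\gamma$ by a monomial which does not depend on $H$. By Fubini's theorem and interpolation between $L^1$ and $L^\infty$, it is therefore enough to prove, for an arbitrary $\gamma\in C_c^\infty(-1,1)$, that
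\begin{equation}\label{eq:theta}
\sup_x|\theta(t,x)|\lesssim\rho^{-1/2}
\qquad\text{and}\qquad
\fint_0^H|\theta(t,x)|\,dx\lesssim\rho^{1/2}.
\end{equation}

The sequence $e(a\nu^2/b)$ has period $b$, so
\[
e\Big(\frac{a\nu^2}b\Big)=\sum_{l=0}^{b-1}c_l\,e\Big(\frac{l\nu}b\Big),
\qquad
c_l:=\frac1b\sum_{\nu=0}^{b-1}e\Big(\frac{a\nu^2-l\nu}b\Big),\quad l\in\Z.
\]
These Gauss sums satisfy
\[
|c_l|^2\le\frac1{b^2}\sum_{h=0}^{b-1}\bigg|\sum_{\nu=0}^{b-1}e\Big(\frac{2ah\nu}b\Big)\bigg|\le\frac2b,
\]
since the inner sum vanishes unless $b$ divides $2h$. Poisson summation gives
\[
\theta(t,x)=H^{1/2}\sum_{l\in\Z}c_l\,I\Big(x+\frac{Hl}b\Big),
\qquad
I(\tau):=\int_\R\gamma(\omega)\,e(T\omega^2+\tau\omega)\,d\omega.
\]

Let $R:=1+|T|$. Van der Corput's lemma \cite[Chapter~VIII, \S1.2]{Ste93} states that $|I(\tau)|\le C|T|^{-1/2}\|\gamma'\|_{L^1}$. Together with the trivial bound, this gives $|I(\tau)|\lesssim R^{-1/2}$. If $|\tau|\ge4R$, then $|2T\omega+\tau|\ge\frac12|\tau|$ on the support of $\gamma$ and $2|T|\le|\tau|$, so two integrations by parts give $|I(\tau)|\lesssim|\tau|^{-2}$. Thus $|I(\tau)|\lesssim R^{-1/2}(1+|\tau|/R)^{-2}$ for all $\tau$. Since $\frac Hb=\frac R\rho$, we conclude that
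\[
|\theta(t,x)|\lesssim\rho^{-1/2}\sum_{l\in\Z}\Big(1+\Big|\frac xR+\frac l\rho\Big|\Big)^{-2}.
\]
The last sum is bounded because $\rho\le10$. As a function of $x$, it has period $\frac Hb$ and mean value $2\rho$. This proves \eqref{eq:theta}.
\end{proof}

We apply the lemma together with Dirichlet's approximation theorem: for every $t\in\R$ and every integer $B\ge1$ there exist coprime $a$ and $b$ with
\begin{equation}\label{eq:dirichlet}
1\le b\le B\qquad\text{and}\qquad\Big|t-H^2\frac ab\Big|\le\frac{H^2}{bB}.
\end{equation}

\begin{corollary}\label{cor:global}
We have $w_p(t)\lesssim1$ for every $t\in\R$, and $\|\Theta\|_{4,p'}\lesssim H^\alpha$.
\end{corollary}
\begin{proof}
By \eqref{eq:dirichlet} with $B=H$, every $t$ has a representation as in Lemma~\ref{lem:talbot} with $\rho\le2$. The first claim follows, since $p<2$. Let $\kappa:=dp'(\frac12-\frac1{p'})=\alpha p'+2>2$. Modulo $1$ there are at most $b$ fractions with denominator $b$, so the lemma gives
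\[
\|\Theta\|_{4,p'}^{p'}
=\fint_0^{H^2}w_{p'}(t)^{p'}dt
\lesssim\frac1{H^2}\sum_{b=1}^Hb\int_\R\Big(\frac H{b(1+|T|)}\Big)^{\kappa}dT
\lesssim H^{\kappa-2}=H^{\alpha p'}.\qedhere
\]
\end{proof}

We next move a fixed amount of mass from times at which $\Theta$ is bounded to times at which it is more and more concentrated.

\begin{proposition}\label{prop:transport}
There exist smooth, real-valued, $H^2$-periodic functions $\mu_0,\dots,\mu_j$ and $\psi_0,\dots,\psi_{j-1}$ of the variable $t$ such that
\begin{enumerate}
\item $0\le\mu_0\le1$, $\langle\mu_0\rangle\ge\frac12$, and $w_\infty(t)\lesssim1$ whenever $\mu_0(t)\ne0$;
\item $\|\mu_k\Theta\|_{4,p}\lesssim(k+1)^2\,2^{-\alpha k}$ for $0\le k\le j$, and $\|\mu_j\Theta\|_{4,p}\lesssim H^{-\alpha}$;
\item $\psi_k'=\mu_k-\mu_{k+1}$ and $\|\psi_k\Theta\|_{4,p}\lesssim(k+1)^2\,4^k$ for $0\le k<j$.
\end{enumerate}
\end{proposition}
\begin{proof}
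For $0\le k\le j$ let $B_k:=2^{-k}H$, $\epsilon_k:=\frac18(k+1)^{-2}$ and
\[
Z_k:=\big\{H^2\tfrac ab\,\big|\,a,b\in\Z,\ 1\le b\le B_k\big\}.
\]
Let $E_k$ be the union of the intervals $|t-H^2\frac ab|\le\frac{H^2}{bB_k}$ over all integers $a$ and $b$ with $1\le b\le\epsilon_kB_k$. This set is $H^2$-periodic. Each $b$ contributes at most $2/B_k$ to its density, which is therefore at most $2\epsilon_k$. Hence the periodic set $G:=\R\setminus\bigcup_{k=0}^jE_k$ has density at least $1-\frac{\pi^2}{24}>\frac12$. If $\tau\in G$, then the fraction given by \eqref{eq:dirichlet} for $t=\tau$ and $B=B_k$ satisfies
\begin{equation}\label{eq:good}
\epsilon_kB_k<b\le B_k
\qquad\text{and}\qquad
\Big|\tau-H^2\frac ab\Big|\le\frac{H^2}{\epsilon_kB_k^2}=\frac{4^k}{\epsilon_k}.
\end{equation}

Let $\pi_0(\tau):=\tau$. For $1\le k\le j$, let $\pi_k(\tau)$ be the point of $Z_k$ nearest to $\tau$, the smaller one in case of a tie. Then $\pi_k(\tau+H^2)=\pi_k(\tau)+H^2$. Set $r_k:=4^k/\epsilon_k$ for $k<j$ and $r_j:=4^j$. By \eqref{eq:good}, and since $Z_j=H^2\Z$,
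\[
|\pi_k(\tau)-\tau|\le r_k\qquad\text{for }\tau\in G\text{ and }0\le k\le j.
\]
Fix a non-negative $\eta\in C_c^\infty(-1,1)$ with integral $1$ and define
\[
\mu_k(t):=\int_G\eta(t-\pi_k(\tau))\,d\tau,
\qquad
\psi_k(t):=\int_G\int_{t-\pi_{k+1}(\tau)}^{t-\pi_k(\tau)}\eta(\omega)\,d\omega\,d\tau.
\]
Only $|\tau-t|\le r_k+1$ contributes to $\mu_k(t)$, and only $|\tau-t|\le r_k+r_{k+1}+1$ contributes to $\psi_k(t)$. So the functions are smooth and $H^2$-periodic, $\psi_k'=\mu_k-\mu_{k+1}$, and
\[
[\mu_k]\lesssim r_k,\qquad[\psi_k]\lesssim r_k+r_{k+1}.
\]
Since $w_p\lesssim1$ by Corollary~\ref{cor:global}, (3) follows.

The function $\mu_0$ is the convolution of $\eta$ with the indicator function of $G$, so $0\le\mu_0\le1$ and $\langle\mu_0\rangle\ge\frac12$. If $\mu_0(t)\ne0$, then $t$ is within distance $1$ of a point of $G$. By \eqref{eq:good} with $k=0$, we can write $t=H^2\frac ab+T$ with $\frac H8<b\le H$ and $|T|\le9$. Then $\frac18\le\rho\le10$, and Lemma~\ref{lem:talbot} gives $w_\infty(t)\lesssim1$. This proves (1).

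For (2), periodicity and Fubini's theorem imply that
\[
\int_0^{H^2}[\mu_k]\,dt\le\int_0^{H^2}\!\!\int_G[\eta](t-\pi_k(\tau))\,d\tau\,dt
=\big|G\cap[0,H^2)\big|\int_\R[\eta]\,dt.
\]
Thus $\langle[\mu_k]\rangle\lesssim1$ and $\langle[\mu_k]^p\rangle\lesssim r_k^{p-1}$. If $k\ge1$ and $t\in\supp\mu_k$, then $\dist(t,Z_k)\le1$, so Lemma~\ref{lem:talbot} applies with $\rho\le2B_k/H=2^{1-k}$. It gives $w_p(t)\lesssim2^{-kd(\frac1p-\frac12)}$. For $k=0$ the same bound holds by Corollary~\ref{cor:global}. Therefore, by \eqref{eq:alpha},
\[
\|\mu_k\Theta\|_{4,p}\lesssim\big\langle[\mu_k]^p\,w_p^p\big\rangle^{1/p}
\lesssim r_k^{1/p'}\,2^{-kd(\frac1p-\frac12)}
=(4^{-k}r_k)^{1/p'}\,2^{-\alpha k}.
\]
Both claims in (2) now follow from the definition of $r_k$.
\end{proof}

\section{Failure of lower semicontinuity}\label{sect:main}

By Proposition~\ref{prop:transport}, the $k$th step of the transport has a cost of about $4^k$, whereas the concentration reached at that step gives a gain of about $2^{-\alpha k}$. With two time variables we can move in one of them while the wave stays concentrated in the other. The total cost is then finite, because $\alpha>2$. This is the content of the next lemma. Define on $\Rn$
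\[
g(z):=\operatorname{Re}\big(e(s)\,\Theta(t_1,x)\,\Theta(t_2,y)\big)
\qquad\text{and}\qquad
f_k(z):=\mu_k(t_1)\,\mu_k(t_2),
\]
and set $\lambda:=H^{2\alpha}$.

\begin{lemma}\label{lem:network}
We have $P_1g=P_2g=P_3g=0$. Furthermore, there exist smooth $H^2$-periodic functions $\phi_1$ and $\phi_2$ of $(t_1,t_2)$ such that
\begin{equation}\label{eq:flux}
P_1(\phi_1g)+P_2(\phi_2g)=(f_0-f_j)\,\partial_sg,
\end{equation}
and the following estimates hold:
\begin{gather}
\|g\|_{4,p}+\|\phi_1g\|_{4,p}+\|\phi_2g\|_{4,p}+\lambda\,\|f_jg\|_{4,p}\lesssim1,\label{eq:pbounds}\\
\|g\|_{4,p'}\lesssim\lambda
\qquad\text{and}\qquad
[g]\lesssim1\ \text{ in }\{f_0\ne0\}.\label{eq:gbounds}
\end{gather}
\end{lemma}
\begin{proof}
The function $g$ is the real part of a finite linear combination of the exponentials $e(s+|\omega|^2t_1+\omega\cdot x+|\omega'|^2t_2+\omega'\cdot y)$ with $\omega,\omega'\in\R^d$. Each of them is annihilated by $P_1$, $P_2$ and $P_3$. Consequently, $P_i(\phi g)=\partial_{t_i}\phi\;\partial_sg$ for $i=1,2$ whenever $\phi$ depends only on $(t_1,t_2)$. Let
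\[
\phi_1:=\sum_{k=0}^{j-1}\psi_k(t_1)\,\mu_k(t_2)
\qquad\text{and}\qquad
\phi_2:=\sum_{k=0}^{j-1}\mu_{k+1}(t_1)\,\psi_k(t_2).
\]
Since $\psi_k'=\mu_k-\mu_{k+1}$, we have $\partial_{t_1}\phi_1+\partial_{t_2}\phi_2=\sum_{k<j}(f_k-f_{k+1})=f_0-f_j$. This gives \eqref{eq:flux}.

For real-valued, smooth, $H^2$-periodic functions $\beta_1$ and $\beta_2$, the Leibniz rule and Fubini's theorem imply that
\[
\|\beta_1(t_1)\beta_2(t_2)\,g\|_{4,r}\lesssim\|\beta_1\Theta\|_{4,r}\,\|\beta_2\Theta\|_{4,r}.
\]
Hence Proposition~\ref{prop:transport} gives $\|f_jg\|_{4,p}\lesssim H^{-2\alpha}=\lambda^{-1}$ and
\[
\|\phi_1g\|_{4,p}+\|\phi_2g\|_{4,p}\lesssim\sum_{k=0}^\infty(k+1)^4\,2^{(2-\alpha)k}<\infty.
\]
In the same way, Corollary~\ref{cor:global} gives $\|g\|_{4,p}\lesssim1$ and $\|g\|_{4,p'}\lesssim\lambda$. The last claim follows from $[g]\lesssim w_\infty(t_1)\,w_\infty(t_2)$ and Proposition~\ref{prop:transport}(1).
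\end{proof}

The remainder $f_j\,\partial_sg$ in \eqref{eq:flux} has size $\lambda^{-1}$, so it can be transported over a distance $\lambda$ in the direction $t_3$. The same is true of the errors caused by a cut-off at scale $\lambda$. After rescaling, this yields compactly supported maps along which $L$ is not weakly continuous.

\begin{proposition}\label{prop:sequence}
Let $\zeta\in C_c^\infty(\Omega)$. There exist a constant $M$ and, for all large $j$, functions $m_j:\Omega\to[0,M]$ and maps $v_j\in C_c^\infty(\Omega;\R^N)$ whose last $N-4n$ components vanish, such that
\begin{enumerate}
\item $v_j\wto0$ in $W^{1,p}$ and $\sup_j\int_\Omega\Phi_{p,p'}(Dv_j)\,dz<\infty$;
\item $\delta(Dv_j)$ is bounded in $\supp\zeta$, uniformly in $j$;
\item $L(Dv_j)-m_j\,\partial_{t_3}\zeta\to0$ uniformly, and $m_j\wsto1$ in $L^\infty(\Omega)$.
\end{enumerate}
\end{proposition}
\begin{proof}
Fix $\chi\in C_c^\infty(\Omega)$ which equals $1$ in a neighborhood of $\supp\zeta$. Constants may now depend on $\Omega$, $\zeta$ and $\chi$. Set
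\[
\tilde\zeta(z):=\lambda\,\zeta(z/\lambda)\qquad\text{and}\qquad\tilde\chi(z):=\chi(z/\lambda),
\]
so that $|D^i\tilde\zeta|\lesssim\lambda^{1-i}$ and $|D^i\tilde\chi|\lesssim\lambda^{-i}$ for $0\le i\le4$. The functions in Lemma~\ref{lem:network} are $H^2$-periodic in every variable, and $H^2/\lambda\to0$. Covering $\lambda\Omega$ by period cells, we see that every non-negative function $W$ with this periodicity satisfies
\begin{equation}\label{eq:cells}
\int_\Omega W(\lambda z)\,dz\lesssim\langle W\rangle.
\end{equation}

\textbf{Step 1: definitions.} Note that $\partial_s^2g=-4\pi^2g$. Averaging first over $s$ and then using Parseval's identity in $x$ and $y$, we find that
\[
\Gamma:=\big\langle f_0\,(\partial_s^2g)^2\big\rangle
=8\pi^4\,\langle\mu_0\rangle^2\bigg(\frac1H\sum_{\nu\in\Z}\gamma\Big(\frac\nu H\Big)^2\bigg)^{2d}.
\]
The Riemann sum tends to $1$, so $\Gamma\ge1$ for large $j$. Let
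\[
m_j(z):=\Gamma^{-1}\big(f_0\,(\partial_s^2g)^2\big)(\lambda z).
\]
By \eqref{eq:gbounds} and $0\le f_0\le 1$, we have $0\le m_j\le M$ with $M$ independent of $j$. Since $m_j$ has mean value $1$ and its period tends to zero, $m_j\wsto1$. Next, define
\begin{align*}
h_0&:=\Gamma^{-1}\tilde\chi g,\qquad\qquad h_i:=P_3(\tilde\zeta\phi_ig)\quad\text{for }i=1,2,\\
h_3&:=\tilde\zeta f_0\,\partial_sg-P_1(\tilde\zeta\phi_1g)-P_2(\tilde\zeta\phi_2g),
\end{align*}
and
\[
v_j(z):=\lambda^{-1}\big(\nabla h_0,\nabla h_1,\nabla h_2,\nabla h_3,0\big)(\lambda z).
\]
Then $v_j\in C_c^\infty(\Omega;\R^N)$, and the blocks of $Dv_j(z)$ are the symmetric matrices $X_i=(D^2h_i)(\lambda z)$.

\textbf{Step 2: the bound in $W^{1,p}$.} Since $\phi_ig$ does not depend on $t_3$,
\[
h_i=\partial_s\big(\phi_ig\;\partial_{t_3}\tilde\zeta\big)\qquad\text{for }i=1,2.
\]
By \eqref{eq:flux},
\[
h_3=\tilde\zeta\,\partial_s(f_jg)-\sum_{i=1}^2\Big(P_i(\tilde\zeta\phi_ig)-\tilde\zeta\,P_i(\phi_ig)\Big).
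\]
When $h_1$, $h_2$ and the last sum are expanded by the Leibniz rule, at least one derivative falls on $\tilde\zeta$ in every remaining term. Therefore
\[
\sum_{i=0}^3\big(|\nabla h_i|+|D^2h_i|\big)\lesssim[g]+[\phi_1g]+[\phi_2g]+\lambda\,[f_jg].
\]
It follows from \eqref{eq:pbounds} and \eqref{eq:cells} that $\lambda\|v_j\|_{L^p(\Omega)}+\|Dv_j\|_{L^p(\Omega)}\lesssim1$. In particular, $v_j\wto0$ in $W^{1,p}$.

\textbf{Step 3: the distance to $V$.} The operators $P_i$ commute, so
\begin{equation}\label{eq:source}
\sum_{i=1}^3P_ih_i=P_3\big(\tilde\zeta f_0\,\partial_sg\big)
=f_0\,\big(\partial_{t_3}\tilde\zeta\;\partial_s^2g+\partial_s\partial_{t_3}\tilde\zeta\;\partial_sg\big).
\end{equation}
The right-hand side is uniformly bounded by \eqref{eq:gbounds}. Since $P_ig=0$,
\begin{equation}\label{eq:cutoff}
|P_ih_0|\lesssim\lambda^{-1}[g]\ \text{ in }\Rn
\qquad\text{and}\qquad
P_ih_0=0\ \text{ in }\supp\tilde\zeta
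\end{equation}
for $i=1,2,3$. Now (2) follows from \eqref{eq:deltasym}. We also obtain $\delta(Dv_j(z))\lesssim1+\lambda^{-1}[g](\lambda z)$ in all of $\Omega$. By \eqref{eq:gbounds} and \eqref{eq:cells}, $\delta(Dv_j)$ is bounded in $L^{p'}(\Omega)$, which completes the proof of (1).

\textbf{Step 4: the null Lagrangian.} By \eqref{eq:Lsym}, $L(Dv_j(z))$ is the value at $\lambda z$ of
\[
\partial_s^2h_0\sum_{i=1}^3P_ih_i-\sum_{i=1}^3\partial_s^2h_i\;P_ih_0.
\]
The functions $h_1$, $h_2$ and $h_3$ are supported in $\supp\tilde\zeta$, so the second sum vanishes by \eqref{eq:cutoff}. Near $\supp\tilde\zeta$ we have $h_0=\Gamma^{-1}g$. Hence \eqref{eq:source} shows that the expression equals
\[
\Gamma^{-1}f_0\,(\partial_s^2g)^2\;\partial_{t_3}\tilde\zeta
+\Gamma^{-1}f_0\,\partial_s^2g\;\partial_sg\;\partial_s\partial_{t_3}\tilde\zeta.
\]
At $\lambda z$, the first term is $m_j(z)\,\partial_{t_3}\zeta(z)$. The second term is $O(\lambda^{-1})$ uniformly, by \eqref{eq:gbounds}. This proves (3).
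\end{proof}

It remains to choose a convex function of $L$ which detects the defect in (3).

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(a) Choose $\tilde p>p$ which also satisfies \eqref{eq:range}, a ball $\Omega'\supset\overline\Omega$ and a function $\zeta\in C_c^\infty(\Omega')$ with $\partial_{t_3}\zeta=1$ in $\Omega$. We apply Proposition~\ref{prop:sequence} in $\Omega'$ with the exponent $\tilde p$, and let $u_j$ be the restriction of $v_j$ to $\overline\Omega\subset\supp\zeta$. Then $|Du_j|^p$ is bounded in $L^{\tilde p/p}(\Omega)$ and $\delta(Du_j)$ is bounded in $L^\infty(\Omega)$. Thus the functions $\Phi(Du_j)$ are equi-integrable, their integrals are bounded by a constant $C_0$, and $u_j\wto0$ in $W^{1,\Phi}$. Moreover, $L(Du_j)-m_j\to0$ uniformly in $\Omega$, so
\begin{equation}\label{eq:defect}
L(Du_j)\wsto1\quad\text{in }L^\infty(\Omega).
\end{equation}

For $\Lambda>0$ define
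\[
F(\xi):=\Phi(\xi)+\Lambda\,|L(\xi)-M|.
\]
This is a convex function of $(\xi,L(\xi))$, hence polyconvex, and it satisfies \eqref{eq:growth} by Lemma~\ref{lem:growth}. Since $m_j\le M$,
\[
\int_\Omega|L(Du_j)-M|\,dz=\int_\Omega(M-m_j)\,dz+o(1)\to(M-1)\,|\Omega|.
\]
If $\Lambda>C_0/|\Omega|$, we conclude that
\[
\limsup_{j\to\infty}\int_\Omega F(Du_j)\,dz\le C_0+\Lambda(M-1)\,|\Omega|<\Lambda M\,|\Omega|=\int_\Omega F(0)\,dz.
\]

(b) Choose $\zeta\in C_c^\infty(\Omega)$ with $\int_\Omega|\partial_{t_3}\zeta|\,dz=1$ and apply Proposition~\ref{prop:sequence} in $\Omega$ with the exponent $p$. Let $u:=(0,\dots,0,M\zeta)$ and $u_j:=u+v_j$. Since $q=p'$, the integrals of $\Phi(Du_j)$ are bounded by a constant $C_0$, and $u_j\wto u$ in $W^{1,\Phi}$. Define
\[
F(\xi):=\Phi(\xi)+\Lambda\,|L(\xi)-\xi^{N4}|,
\]
where $\xi^{N4}$ is the entry in the last row and in the column of $t_3$. As before, $F$ is polyconvex and satisfies \eqref{eq:growth}. Since $N>4n$, $L$ does not depend on the last row. Hence $L(Du)=0$ and $L(Du_j)=L(Dv_j)$, whereas $(Du_j)^{N4}=(Du)^{N4}=M\,\partial_{t_3}\zeta$. Consequently,
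\[
\int_\Omega\big|L(Du_j)-(Du_j)^{N4}\big|\,dz=\int_\Omega(M-m_j)\,|\partial_{t_3}\zeta|\,dz+o(1)\to M-1.
\]
For $\Lambda>C_0$ we obtain
\[
\limsup_{j\to\infty}\int_\Omega F(Du_j)\,dz\le C_0+\Lambda(M-1)<\Lambda M\le\int_\Omega F(Du)\,dz.\qedhere
\]
\end{proof}

\begin{remark}
The integrand can be taken real-analytic. In the definitions of $F$, replace $\Phi(\xi)$ by $(1+|\xi|^2)^{p/2}+(1+\delta(\xi)^2)^{q/2}$ and the function $r\mapsto\Lambda|r|$ by $r\mapsto(1+\Lambda^2r^2)^{1/2}$. In the final estimates, this only replaces $C_0$ by another constant independent of $\Lambda$.
\end{remark}

\begin{remark}
The counterexample is not caused by singular test maps, as it is in \cite{BalM84}. Indeed, let $v\in W_0^{1,1}(\Omega;\R^N)$ with $Du$ replaced by $Dv\in L^\Phi$, and extend $v$ by zero. Its mollifications $v_\epsilon$ satisfy $Dv_\epsilon\to Dv$ in $L^p$ and $\delta(Dv_\epsilon-Dv)\to0$ in $L^{p'}$. By \eqref{eq:bilinear}, $L(Dv_\epsilon)\to L(Dv)$ in $L^1$. So $\int_\Omega L(Dv)\,dz=0$, and $L(\xi+Dv)$ has mean value $L(\xi)$ in $\Omega$. By Jensen's inequality, both of our integrands satisfy \eqref{eq:qc} for all $v\in W_0^{1,1}(\Omega;\R^N)$; if $Dv\notin L^\Phi$, the right-hand side is infinite. In particular, the maps in Theorem~\ref{thm:main}(a) cannot be given zero boundary values at a cost in energy which tends to zero.
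\end{remark}

The corollary follows from the same sequence.

\begin{proof}[Proof of Corollary~\ref{cor:divcurl}]
Let $u_j$ be the maps from the proof of Theorem~\ref{thm:main}(a) and set $\sigma_j:=A\,Du_j$. Then $\divop\sigma_j=0$ by \eqref{eq:EL}. By Lemma~\ref{lem:growth}, $0\le\Phi^*(\sigma_j)\le C(1+\Phi(Du_j))$, so these functions are equi-integrable and $\sigma_j$ is bounded in $L^{\Phi^*}$. Since $\sigma_j\wto0$ in $L^p$, also $\sigma_j\wto0$ in $L^{\Phi^*}$. Finally, $\sigma_j:Du_j=L(Du_j)\wsto1$ by \eqref{eq:defect}.
\end{proof}

\end{document}
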